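# Optimal Queue Design with General Service Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a designer who operates a queue for agents who cannot be forced to join it or to stay in it. She controls entry, removal, service priority and information. When service is memoryless, Che and Tercieux showed that a simple design is optimal: cap the queue, serve first-come-first-served (FCFS), remove nobody, and reveal nothing. We determine exactly when this conclusion holds in the M/G/1 queue. It holds for all arrival rates and payoffs if and only if the service time has an increasing failure rate, with the cap now depending on the elapsed service of the agent at the server. The resulting design is optimal among history-dependent designs that may preempt, share the server, idle, and remove partially served agents. To prove this, we first solve the designer's problem without incentive constraints, by constructing a price for server time from the stopping problem of a marginal agent. We then use the balance equation of the stationary workload to show that an uninformed agent who is willing to join never wishes to leave. For every other service distribution, we give parameters at which a design with removal strictly outperforms all FCFS designs without it.

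## 1 Introduction

Call centers, repair shops and online support desks ration their capacity by making people wait. The operator of such a system decides whom to admit, whom to serve next, whom to send away, and what to tell those on hold. Customers, for their part, can hang up at any moment. Even a customer who is told nothing learns from the passage of time, since a long wait suggests that the system was crowded when he arrived. The operator must therefore keep his beliefs favorable for as long as she wants him to stay.

Che and Tercieux (2023) formulated this as a single design problem and solved it for a broad class of birth–death queues. Their optimal design admits agents up to a cutoff, serves them in order of arrival, never removes them, and gives them no information beyond the invitation to join.

Their analysis relies on memoryless service, and three difficulties appear without it. First, the queue length no longer describes the system. A designer who interrupts service accumulates partially served agents, so the state is a vector of real numbers of unbounded dimension. Second, the service order now affects what the designer knows about the remaining work, so scheduling and admission cannot be optimized separately. Third, a waiting agent draws inferences about service times as well as about his position. To our knowledge, it has remained open which service distributions preserve the optimality of the simple design.

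In this paper, we answer this question for a single server with Poisson arrivals. We make three contributions.

1. **Solving the benchmark without incentives.** Suppose service times have an increasing failure rate (IFR), as do deterministic, uniform, Erlang and exponential times. We show that the trade-off between throughput and congestion is resolved optimally by FCFS with a cutoff in the queue length and the elapsed service. Preemption, processor sharing, idling and removal bring no gain (Proposition 1).

2. **Establishing obedience.** Under any such cutoff, an uninformed agent's expected remaining time in the system never exceeds its value at the moment he joined. Hence all the constraints on staying follow from the single constraint on joining (Proposition 2).

3. **Identifying the exact boundary.** If the service distribution is not IFR, then for suitable parameters every FCFS design without removal is strictly suboptimal, whatever its admission and information rules (Proposition 3). Thus IFR is both necessary and sufficient (Theorem 1).

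The case for a silent FCFS queue therefore rests on one property of service: work already done never makes completion less imminent. The results also show that an operator should track elapsed service. In Example 1, doing so raises throughput by about nine percent over rationing by queue length.

## 2 Literature Survey

Our work belongs to the literature on strategic queueing that began with Naor (1969). Three parts of it are closely related.

**Queue design and information.** The closest paper is Che and Tercieux (2023), whose payoffs, instruments and obedience constraints we adopt. We also follow their plan of solving a relaxed problem and then showing that FCFS implements its solution. They allow state-dependent rates and several servers, which we do not, but their service is memoryless. Che (2026) surveys this approach and formulates it for regenerative mechanisms, as we do below. Lingenbrink and Iyer (2019) and Anunrojwong et al. (2023) study signaling in FCFS queues with exponential service and no abandonment. Scarsini and Shmaya (2024) characterize the regimes that are efficient for all parameters in observable Markovian queues.

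**Strategic agents with general service times.** Altman and Hassin (2002) and Kerner (2011) analyze equilibrium joining in the observable M/G/1 queue, and Oz (2022) considers optimal admission to it. Sherzer and Kerner (2018) study abandonment, and note that under IFR an agent who sees his position has no reason to leave. That observation does not apply here. Our agents do not see their positions, and some of them would refuse to join if they did.

**Admission control and scheduling.** Stidham (1985) surveys admission control. Valuing an admission through an agent who yields to all later arrivals is an idea of Simonovits (1976), Hassin (1985), and Xu and Shanthikumar (1993), and we use it to construct our prices. When arrivals are not controlled, FCFS has well-known optimality properties under IFR (Hirayama and Kijima, 1989; Righter et al., 1990). These do not cover admissions that react to departures. Indeed, Righter and Shanthikumar (1992) show that IFR does not suffice for FCFS to be optimal once the queue is part of a network. We therefore treat scheduling and admission jointly.

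## 3 Model

Informally, a designer commits to a way of running a queue, and each agent decides whether to join and how long to stay. Agents know the design but do not see the queue. The formal description follows.

Agents arrive as a Poisson process with rate $\lambda>0$. Their service requirements are independent copies of a random variable $S>0$ with distribution function $F$ and finite mean $m$. Nobody observes a requirement before it is met. Let $\bar F=1-F$ and $\omega=\sup\{a:\bar F(a)>0\}$.

We refer to an agent in the system as a *job*, and to the amount of service he has received as the job's *age*. For $a<\omega$, let $R_a$ have the law of $S-a$ given $S>a$, and let $m(a)=\mathbb E R_a$.

An agent receives $V\ge m$ when his service is completed, and pays a cost of one per unit of time in the system. His outside option is zero. The service provider earns $\Pi>0$ per completed service.

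The distribution $F$ is *IFR* if $\bar F(a+t)/\bar F(a)$ is nonincreasing in $a\in[0,\omega)$ for each $t\geq 0$. Equivalently, $F$ has a nondecreasing hazard rate $h$ on $[0,\omega)$, and possibly an atom at $\omega$. We take $h$ to be right-continuous. An IFR distribution has finite moments of all orders and satisfies $m(a)\le m$.

### 3.1 Queue Designs

A *design* specifies, as a possibly randomized function of the observed history:

- whether to invite or reject each arriving agent;
- when to remove any job, including a partially served one;
- how to divide at most one unit of service capacity among the jobs;
- what messages to send to each agent.

Interrupted service resumes where it stopped. A design starts from an empty system and restarts at a sequence of epochs at which the system is empty. The resulting cycles are i.i.d., and both the length of a cycle and the total time agents spend in it have finite means.

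When agents comply, we write $\theta$ for the long-run rate of completions and $L$ for the long-run average number of jobs. The agents' total payoff per unit of time is then $V\theta-L$. A design is *FCFS* if it always gives the whole capacity to the earliest arrival present.

### 3.2 Beliefs and Obedience

An arriving agent's prior is the stationary law induced by the design (Wolff, 1982). He subsequently observes only the designer's messages, the time since his arrival, and his own completion or removal. In particular, as in Che and Tercieux (2023), he does not see whether he is being served unless he is told.

A design is *obedient* if an invited agent cannot gain by declining the invitation, or by any rule for abandoning before he is served or removed. Since declining yields zero, every obedient design satisfies
$$V\theta\ge L. \tag{1}$$

### 3.3 Designer's Problem

Given a weight $\alpha\in[0,1]$, the designer maximizes
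$$(1-\alpha)\,\Pi\,\theta+\alpha\,(V\theta-L)$$
over obedient designs.

Our candidate solutions are the following. For an integer $K\ge1$ and $a^*\in[0,\omega]$, the *cutoff design* $q=(K,a^*)$ is FCFS, removes nobody, and sends no message other than the invitation. It invites an arrival exactly when

- fewer than $K$ jobs are present, or
- $K$ jobs are present and the one in service has age at least $a^*$.

The cutoffs $(K,0)$ and $(K+1,\omega)$ coincide. The cutoffs thus form a single path, beginning at $(1,\omega)$, which admits only to an empty system. When $\lambda m<1$, we add the endpoint $q=\infty$, which admits everyone. We write $\theta_q$ and $L_q$ for the performance of cutoff $q$.

## 4 Benchmarking Queue Designs without Incentive Constraints

We first ignore obedience and ask how small $L$ can be at a given throughput. Throughout this section, $F$ is IFR. The proofs are in Appendix A.

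### 4.1 Analysis of the Marginal Agent

A *state* is a finite list $x=(a_1\ge\dots\ge a_n)$ of ages in $[0,\omega)$, and $|x|=n$. We write $x^+$ for $x$ with a job of age zero added, and $x-j$ for $x$ with job $j$ deleted. A nonempty state is written $x=(a,w)$, where $a$ is the largest age and $w$ lists the others. We set $x_t=(a+t,w)$.

We write $x'\preceq x$ if $x'$ can be obtained from $x$ by deleting jobs and raising ages. For $x=(a,w)$ and a job $j$ in $w$,
$$x-j\ \preceq\ w\ \preceq\ x\ \preceq\ (x-j)^+\ \preceq\ w^+\ \preceq\ x^+. \tag{2}$$

Suppose the oldest job of $x=(a,w)$ is served. Let $R=R_a$, let $\eta$ be an independent exponential time with rate $\lambda$, and let $\sigma=R\wedge\eta$. Let $\hat X=w$ if $R<\eta$, and $\hat X=x_\eta^+$ otherwise. Thus $\hat X$ is the state after the next completion or arrival.

Now consider an agent who stands behind all present and future jobs. He collects a prize $z\ge0$ if they all clear, and he may quit. His value $U$ and his value $u$ from waiting for one more event satisfy
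$$U(\emptyset)=u(\emptyset)=z,\qquad u(x)=\mathbb E\big[-\sigma+U(\hat X)\big],\qquad U(x)=\max\{u(x),0\}. \tag{3}$$
Let $\mathcal A=\{x:u(x)\ge0\}$ be the set of states at which he is willing to wait.

**Lemma 1.** *For each $z\ge0$, the equations (3) have a solution with $0\le U\le z$ and the following properties.*

*(a) If $x'\preceq x$, then $U(x')\ge U(x)$, and $x\in\mathcal A$ implies $x'\in\mathcal A$.*

*(b) There is a $k_0$ such that no state with $k_0$ or more jobs of age zero lies in $\mathcal A$.*

*(c) For each nonempty $x$, the value $u(x)$ is continuous in $z$, is negative at $z=0$, and tends to infinity with $z$.*

We use this solution to define a gain $g$, a price $c$ of server time, and a reward $v$ per completion:
$$g=\lambda z,\qquad c(x)=g+|x|-\lambda U(x),\qquad v=z+\mathbb E\int_0^S c\big((t)\big)\,dt .$$
Here $(t)$ is the state with one job of age $t$. Note that $c(x)\ge|x|$, and hence $v\ge m$. Let $H(x)$ be the profit from completing the jobs in $x$, oldest first, at these prices:
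$$H(\emptyset)=0,\qquad H(x)=v+H(w)-\mathbb E\int_0^R c(x_t)\,dt. \tag{4}$$
The next lemma shows that on $\mathcal A$, the profit from one more job equals the marginal agent's value.

**Lemma 2.** *Let $d(x)=H(x^+)-H(x)$ and $\xi=U-d$. Then $\xi\ge0$, $\xi=0$ on $\mathcal A$, and $\xi(x')\le\xi(x)$ whenever $x'\preceq x$. Moreover, raising ages does not decrease $H$.*

### 4.2 Bounding the Gains from Preemption and Removal

For a function $f$ of the state, let $\partial_jf$ be its right derivative in the age of job $j$, and let
$$\Gamma_jf(x)=\partial_jf(x)+h(a_j)\big(f(x-j)-f(x)\big).$$
Serving job $j$ produces profit at the rate $P_j(x)=h(a_j)\,v+\Gamma_jH(x)$. The central step of our analysis is that this rate never exceeds the price.

**Lemma 3.** *For every state $x$ and every job $j$ in it, $P_j(x)\le c(x)$. Equality holds if no job is older than $j$.*

On $\mathcal A$, the proof is an interchange argument that uses the higher hazard rate of the oldest job. Outside $\mathcal A$ that argument fails, because finishing a young job leaves a lighter queue and can make a further admission worthwhile. There we compare $x$ with the state in which the oldest job is replaced by a new one.

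It remains to account for removal. The function $H$ charges the designer for completing jobs that she might prefer to drop, so we refund these charges. With $x^i$ denoting the $i$ oldest jobs of $x$, define
$$\bar H(x)=H(x)+\sum_{i=0}^{|x|-1}\xi(x^i). \tag{5}$$
Using $\bar H$ as a potential gives the following result.

**Proposition 1.** *Suppose $F$ is IFR. For each finite cutoff $q$, there is a $v_q\ge m$ such that every design, obedient or not, satisfies*
$$v_q\,\theta-L\ \le\ v_q\,\theta_q-L_q .$$
*For $q=(1,\omega)$, one can take $v_q=m$, and the right side is zero.*

In particular, each finite cutoff minimizes congestion among all designs with the same throughput.

## 5 Optimal Queue Design via Stationary Beliefs

We now restore the incentive constraints. We first show that cutoff designs meet them whenever (1) holds, and then that the IFR assumption cannot be weakened. The proofs are in Appendix B.

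### 5.1 Obedience of Cutoff Designs

Let $T$ be the time an admitted agent spends in the system under a cutoff $q$, including his own service. By Little's law, $\mathbb ET=L_q/\theta_q$.

**Proposition 2.** *Suppose $F$ is IFR. Under every cutoff design,*
$$\mathbb E[\,T-t\mid T>t\,]\le\mathbb ET\qquad\text{whenever } t\ge 0 \text{ and }\mathbb P(T>t)>0.$$
*Consequently, the cutoff $q$ is obedient if and only if $V\theta_q\ge L_q$.*

The proof does not compute the law of $T$. It uses a balance equation that links the workloads found by admitted and by rejected agents. If a long wait is bad news for admitted agents, then it would also be bad news for rejected ones. The balance equation then forces it to have been bad news at an earlier time, and Gronwall's inequality rules this out.

**Example 1.** Let $S\equiv1$, $\lambda=1$, $V=1.2$ and $\alpha=0$, so that the designer maximizes throughput. Under the cutoff $(1,1-s)$, we have $\mathbb ET=s+e^{-s}$ and $\theta=1/(1+e^{-s})$. Constraint (1) binds at $s\approx0.707$, which gives $\theta\approx0.670$.

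With memoryless service, it is optimal to ration the last place in the queue at random. Admitting a second agent with probability $p$ here gives $\mathbb ET=2-(1-e^{-p})/p$ and $\theta=1/(1+e^{-p})$. Constraint (1) binds at $p\approx0.464$, which gives only $\theta\approx0.614$.

### 5.2 Characterizing the Optimality of Cutoff Designs

Without IFR, the designer may want to dismiss an agent she has admitted. Suppose $S$ equals $1$ or $2$, arrivals are frequent, and idleness is costly. It pays to have someone waiting just before age $1$, in case the service ends then. If it does not end, that agent faces another full unit of waiting, and he can easily be replaced later. The next result shows that every failure of IFR can be exploited in this way.

**Proposition 3.** *Suppose $F$ is not IFR, and let $\alpha=1$. There exist $\lambda>0$, $V> m$, and an obedient design whose objective value is strictly higher than that of every FCFS design without removal.*

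Combining the three propositions yields our main result.

**Theorem 1.** *For a service distribution $F$ on $(0,\infty)$ with finite mean, the following are equivalent.*

*(i) $F$ is IFR.*

*(ii) For all $\lambda>0$, $V\ge m$, $\Pi>0$ and $\alpha\in[0,1]$, some cutoff design is obedient and optimal.*

*(iii) For all such parameters, some optimal design is FCFS and removes nobody.*

Under (i), the proof uses only constraint (1) to bound the competing designs. The designer would thus gain nothing from the power to prevent abandonment.

## 6 Conclusion

We have studied the joint design of entry, removal, priority and information in the M/G/1 queue. A silent FCFS queue without removal is optimal for all arrival rates and payoffs exactly when service times have an increasing failure rate. The only change from the memoryless case is that the last place in the queue opens once the current service has lasted long enough.

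Two questions remain. For distributions that are not IFR, we have shown that the simple design can fail, but we have not identified what replaces it. For several servers, the states visited by FCFS are no longer totally ordered, and both the form of the admission rule and the obedience argument would have to change.

## A Proofs from Section 4

We keep the notation of Section 4. Two technical facts, Lemmas 4 and 5, are proved at the end of this appendix. They rely on no result of the paper other than Lemma 1.

We use the following coupling twice. For $a'\ge a$, the ratio $\mathbb P(R_{a'}>t)/\mathbb P(R_a>t)$ is nonincreasing in $t$, by IFR. Hence we may write $R_{a'}=R_a\wedge\zeta$, where $\zeta\in(0,\infty]$ is independent of $R_a$ and has this ratio as its survival function. If $a'=a$, we take $\zeta=\infty$.

Also, whenever $x'\preceq x$, one can pass from $x$ to $x'$ by repeatedly deleting the oldest job and then raising the entries of the sorted list. It therefore suffices to check monotonicity in $\preceq$ for these two operations.

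### A.1 Proofs from Section 4.1

**Proof of Lemma 1.** Let $U_k(\emptyset)=z$ for all $k$. For nonempty $x$, let $U_0(x)=0$ and
$$u_{k+1}(x)=\mathbb E[-\sigma+U_k(\hat X)],\qquad U_{k+1}(x)=\max\{u_{k+1}(x),0\}.$$
The sequence $U_k$ is nondecreasing and bounded by $z$. Its limit solves (3) by monotone convergence.

*(a)* Suppose $U_k$ is nonincreasing with respect to $\preceq$, as $U_0$ is. Since $w\preceq\hat X$,
$$u_{k+1}(x)\le U_k(w)-\mathbb E\sigma. \tag{6}$$
Hence $U_{k+1}(x)\le U_k(w)\le U_{k+1}(w)$.

Next, let $x'=(a',w')\preceq x$ have the same number of jobs as $x$. Use the same $\eta$ for both states, and let $R_{a'}=R\wedge\zeta$. If $\zeta\ge\sigma$, the two states have their next event at the same time, and the resulting states are ordered. If $\zeta<\sigma$, then $x'$ moves to $w'$ at time $\zeta$. The conditional value of the remaining wait from $x$ is then $u_{k+1}(x_\zeta)$, and (6) gives
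$$u_{k+1}(x_\zeta)\le U_k(w)\le U_k(w').$$
Thus $u_{k+1}(x)\le u_{k+1}(x')$, which completes the induction.

In the limit, $U$ is monotone, raising ages does not decrease $u$, and $u(x)\le U(w)-\mathbb E\sigma$. The last inequality shows that $u(x)\ge0$ implies $u(w)>0$. This proves (a).

*(b)* Let $0^k$ consist of $k$ jobs of age zero. Then $u(0^k)\le U(0^{k-1})-\mathbb E[S\wedge\eta]$, so $u(0^{k_0})<0$ for some $k_0$. Now apply (a).

*(c)* By induction, each $u_k(x)$ is $1$-Lipschitz in $z$, and so is the limit. At $z=0$, we have $u(x)=-\mathbb E\sigma<0$. Finally, $u(x)\ge\mathbb P(R<\eta)\,U(w)-1/\lambda$, so $u(x)\to\infty$ by induction on $|x|$. ∎

For nonempty $x=(a,w)$, define
$$I(x)=\lambda\,\mathbb E\int_0^RU(x_t)\,dt,\qquad \tau(x)=\inf\{t\in[0,\omega-a):x_t\in\mathcal A\},$$
with $\inf\emptyset=\infty$. Since $u$ is continuous in the ages (Lemma 5), $x_{\tau(x)}\in\mathcal A$ whenever $\tau(x)$ is finite.

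**Proof of Lemma 2.** Applying Lemma 4 to (3) gives
$$u(x)=U(w)-\mathbb E\int_0^R\big[1+\lambda u(x_t)-\lambda U(x_t^+)\big]dt.$$
We have $u\le U$, and $u(x_t)=U(x_t)$ for all $t$ if $x\in\mathcal A$. Therefore
$$u(x)\ge U(w)-m(a)-I(x)+I(x^+),\quad\text{with equality if }x\in\mathcal A. \tag{7}$$
On the other hand, the definition of $v$ gives $d(\emptyset)=z$, and (4) gives
$$d(x)=d(w)-m(a)-I(x)+I(x^+). \tag{8}$$
By induction on $|x|$, we obtain $d\le u\le U$, with equality throughout on $\mathcal A$. So $\xi=0$ on $\mathcal A$, and $\xi=-d\ge0$ off $\mathcal A$. By Lemma 1(a), the monotonicity of $\xi$ will follow once we show that $d$ is nonincreasing with respect to $\preceq$.

For $t<\tau(x)$, we have $U(x_t)=U(x_t^+)=0$. Splitting the integrals in (8) at any $s\le\tau(x)$ therefore gives
$$d(x)=\mathbb E\big[-(R\wedge s)+d(w)\mathbf 1\{R\le s\}+d(x_s)\mathbf 1\{R>s\}\big]. \tag{9}$$
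Take $s=\tau(x)$. If $s$ is finite, then $x_s$ and $w$ both lie in $\mathcal A$, so $d(x_s)=U(x_s)\le U(w)=d(w)$. Whether or not $s$ is finite, (9) yields $d(x)\le d(w)$.

Now let $x'=(a',w')\preceq x$ have the same number of jobs as $x$, and induct on this number. If $x'\in\mathcal A$, then $d(x')=U(x')\ge U(x)\ge d(x)$.

Otherwise, let $s=\tau(x')$ and $R_{a'}=R\wedge\zeta$. Neither state enters $\mathcal A$ before time $R\wedge\zeta\wedge s$. We may therefore apply (9) to $x'$ at $s$, and, conditionally on $\zeta$, to $x$ at $\zeta\wedge s$. The elapsed times agree, and the terminal values compare as follows.

- If $R\le\zeta\wedge s$, they are $d(w')\ge d(w)$, by induction.
- If $\zeta<R$ and $\zeta\le s$, they are $d(w')$ and $d(x_\zeta)$, and $d(w')\ge d(w)\ge d(x_\zeta)$.
- If $s<R\wedge\zeta$, they are $d(x'_s)\ge d(x_s)$, because $x'_s\in\mathcal A$.

Hence $d(x')\ge d(x)$.

For the last claim, take $x'$ and $x$ as above. Then $R_{a'}\le R$ and $0\le c(x'_t)\le c(x_t)$. So $H(x')\ge H(x)$, by (4) and induction. ∎

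### A.2 Proofs from Section 4.2

**Proof of Lemma 3.** Suppose first that no job is older than $j$. We may take $j$ to be the first job of $x=(a,w)$, and (4) reads
$$\bar F(a)H(a,w)=\bar F(a)\big(v+H(w)\big)-\int_a^\omega\bar F(s)\,c(s,w)\,ds.$$
Taking right derivatives in $a$ gives $P_j(x)=c(x)$.

We proceed by induction on the number of jobs strictly older than $j$. Let $x=(a,w)$ with $a>a_j$, and put $n=|x|$ and $\beta=h(a_j)$. The hazard rate of $R$ is at least $\beta$, so
$$\beta\,\mathbb E[R\wedge s]\le\mathbb P(R\le s)\ \text{ for all }s\in[0,\infty],\qquad \beta\,\mathbb E\sigma\le\mathbb P(R<\eta). \tag{10}$$
Lemma 5 justifies each differentiation under an expectation below.

**Case 1: $x\notin\mathcal A$.** Here $c(x)=g+n$. By (4),
$$H(x)=v+H(w)-(g+n)\,m(a)+I(x).$$
Applying $\Gamma_j$ to this identity and to the definition of $d$, we get
$$P_j(x)=P_j(w)+\beta\,m(a)+\Gamma_jI(x),\qquad P_j(w^+)=P_j(w)+\Gamma_jd(w).$$
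Both $w$ and $w^+$ have fewer jobs older than $j$ than $x$ has. By induction, $P_j(w)\le g+n-1$ and $P_j(w^+)\le g+n$. Lemma 2 gives $\Gamma_j\xi\le0$, that is, $\Gamma_jU(w)\le\Gamma_jd(w)$. It thus suffices to prove
$$\beta\,m(a)+\Gamma_jI(x)\le\max\{1,\ \Gamma_jU(w)\}. \tag{11}$$

We first bound the derivative term. For every $t$, we have $x\preceq w^+\preceq x_t^+$. Hence $u(x_t^+)<0$, and so $\partial_jU(x_t^+)=0$. Writing $\pi(a)=\mathbb P(R_a<\eta)$, we obtain from (3) that
$$\partial_jU(x_t)\le\partial_ju(x_t)=\pi(a+t)\,\partial_jU(w).$$
Lemma 4, with $\kappa=1$ and $k=0$, gives $\lambda\,\mathbb E\int_0^R\pi(a+t)\,dt=1-\pi(a)$. Since $\partial_jU(w)\ge0$, it follows that
$$\partial_jI(x)\le\partial_jU(w). \tag{12}$$

Next we bound the completion term. Suppose $x_s-j\in\mathcal A$ for some $s\ge0$. The equality in (7) at that state reads
$$m(a+s)+I(x_s-j)-I\big((x_s-j)^+\big)=U(w-j)-U(x_s-j).$$
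By (2) and Lemma 1(a), $I((x_s-j)^+)\le I(x_s)$ and $U(x_s-j)\ge U(w)$. Therefore
$$m(a+s)+I(x_s-j)-I(x_s)\le U(w-j)-U(w). \tag{13}$$

If $x-j\in\mathcal A$, multiply (13) at $s=0$ by $\beta$ and add (12). This bounds the left side of (11) by $\Gamma_jU(w)$.

If $x-j\notin\mathcal A$, then $w\notin\mathcal A$ by (2). Hence $U(w)=\partial_jU(w)=0$, and $I(x_t)=0$ for all $t$. Let $s=\tau(x-j)$. Using (12), and then (10) and (13),
$$
\begin{aligned}
\beta\,m(a)+\Gamma_jI(x)&\le\beta\big[m(a)+I(x-j)\big]\\
&=\beta\,\mathbb E[R\wedge s]+\mathbb P(R>s)\,\beta\big[m(a+s)+I(x_s-j)\big]\\
&\le\mathbb P(R\le s)+\mathbb P(R>s)\,\Gamma_jU(w).
\end{aligned}
$$
The terms containing $\mathbb P(R>s)$ are absent if $s=\infty$. This proves (11).

**Case 2: $x\in\mathcal A$.** By Lemma 2, $U(x_t)=H(x_t^+)-H(x_t)$ for all $t$. Substituting this into (4) and applying Lemma 4 gives
$$H(x)=\mathbb E\big[v\mathbf 1\{R<\eta\}-(g+n)\sigma+H(\hat X)\big].$$
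The corresponding identity holds after raising $a_j$ or deleting $j$, since the state remains in $\mathcal A$. Hence
$$P_j(x)=\beta\,\mathbb E\sigma+\mathbb EP_j(\hat X).$$
Moreover, $U(x)=\mathbb E[-\sigma+U(\hat X)]$ and $\lambda\,\mathbb E\sigma=\mathbb P(\eta<R)$. So
$$c(x)-\mathbb Ec(\hat X)=\mathbb P(R<\eta)-\mathbb P(\eta<R)+\lambda\,\mathbb E\sigma=\mathbb P(R<\eta).$$
Together with (10), these identities give
$$c(x)-P_j(x)\ \ge\ \mathbb E\big[c(\hat X)-P_j(\hat X)\big].$$

The state $\hat X$ is either $w$, which is covered by the induction hypothesis, or some $x_t^+$. The latter has the same number of jobs older than $j$ as $x$, and one more job of age zero. States with at least $k_0$ jobs of age zero fall under Case 1, by Lemma 1(b). A downward induction on the number of such jobs completes the proof. ∎

**Proof of Proposition 1.** Fix $z\ge0$. We show that every design satisfies $v\theta-L\le g$, and then choose $z$ so that the cutoff $q$ attains this bound.

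**Properties of the potential.** Let $\Xi=\bar H-H$ be the sum in (5). By Lemma 2, raising ages does not increase $\Xi$. Neither does deleting a job, because $(x-j)^i\preceq x^{i+1}$ for each $i\le|x|-2$. Thus $\Gamma_j\Xi\le0$.

Let $x^-$ denote $x$ without its youngest job. We claim that
$$
\begin{gathered}
h(a_j)\,v+\Gamma_j\bar H(x)\le c(x),\qquad \bar H(x^+)=\bar H(x)+U(x),\\
\bar H(x)\ge\bar H(x^-),\qquad \bar H(a,w)\ge v+\bar H(w)-(g+|w|+1)\,m(a).
\end{gathered}\tag{14}
$$
The first statement follows from Lemma 3, and the second from $d+\xi=U$. For the third, Lemma 2 gives $H(x)\ge H((x^-)^+)$, so $\bar H(x)-\bar H(x^-)\ge U(x^-)\ge0$. The fourth follows from (4) and $\Xi(w)\le\Xi(a,w)$. The third statement also shows that $\bar H\ge0$.

**Reduction to removing the youngest job.** Given any design, run it on a virtual system, and operate the real system as follows. Admit the same arrivals. Keep each real job matched to a distinct virtual job of no greater age, and give it the capacity that its partner receives.

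When a real job completes at age $a<\omega$ and its partner has age $b$, declare the partner complete with probability $h(b)/h(a)$. If $a=\omega$, do so exactly when $b=\omega$. A partner that is not declared complete becomes unmatched. Completions of unmatched virtual jobs are simulated with independent randomness.

When a matched virtual job is removed, remove the youngest real job. If this is not the real partner of the removed job, that partner takes over the youngest job's match. The age condition is preserved.

Every virtual job completes with the correct hazard, so the virtual system has the law of the given design. The real system has the same admissions, no more removals, and never more jobs. It therefore has at least as many completions by every time. So it suffices to bound policies that remove only youngest jobs.

**The upper bound.** Under such a policy, let $X_t$ be the state and $D_t$ the number of completions by time $t$. Define
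$$Y_t=\bar H(X_t)+vD_t-\int_0^t\big(|X_s|+g\big)\,ds.$$
Between jumps, the ages are nondecreasing, with $\sum_j da_j\le dt$. By (14), the change in $\bar H$ over such a stretch is at most
$$\sum_j\int\Big[c(X)-h(a_j)\big(v+\bar H(X-j)-\bar H(X)\big)\Big]\,da_j.$$
When several jobs are served at once, this follows by moving one age at a time along a fine partition, since $c$ and $\bar H$ are locally Lipschitz.

The terms containing $h$ cancel the compensator of the jumps due to completions before age $\omega$. Completions at age $\omega<\infty$ do not increase $Y$, by the fourth statement in (14) and $m(a)\le\omega-a$. Removals do not increase $Y$, by the third. Admissions contribute at rate at most $\lambda U(X)$, by the second. As $c\ge0$, the total drift is at most
$$c(X)+\lambda U(X)-|X|-g=0.$$

Hence $Y$ is a local supermartingale; one may localize by the number of arrivals and the accumulated hazard. On $[0,t]$, it is bounded below by $-t(N_t+g)$, where $N_t$ counts arrivals. Fatou's lemma gives $\mathbb EY_t\le0$. Using $\bar H\ge0$, dividing by $t$ and letting $t\to\infty$, we conclude that the given design satisfies $v\theta-L\le g$.

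**Attainment.** A cutoff design visits only the empty state and states $(a,0,\dots,0)$. These are totally ordered by $\preceq$: first by the number of jobs, and then by decreasing $a$.

For $q=(K,a^*)$ with $a^*<\omega$, use Lemma 1(c) to choose $z$ such that $u=0$ at the state $(a^*,0,\dots,0)$ with $K$ jobs. By Lemma 1(a), the admitting states lie in $\mathcal A$, and $U=0$ at the rejecting states. For $q=(1,\omega)$, the same holds with $z=0$, for which $v=m$ and $g=0$. This covers all finite cutoffs, since $(K+1,\omega)=(K,0)$.

Now repeat the drift calculation under $q$, with $H$ in place of $\bar H$. Service contributes exactly $c$, by Lemma 3. Arrivals contribute exactly $\lambda U$, by Lemma 2. Completions at age $\omega$ cause no jump, by (4). Since $H$ is bounded on the visited states and $D_t\le N_t$, the process is a martingale. Hence $v\theta_q-L_q=g$. ∎

We close with the two technical lemmas used above.

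**Lemma 4.** *Let $f$ and $k$ be bounded measurable functions on $[a_0,\omega)$, and let $\kappa$ be a constant. With $R=R_a$ and $\sigma=R\wedge\eta$, the identity*
$$f(a)=\mathbb E\Big[\kappa\mathbf 1\{R<\eta\}+\int_0^\sigma k(a+t)\,dt\Big]$$
*holds for all $a\in[a_0,\omega)$ if and only if the identity*
$$f(a)=\kappa+\mathbb E\int_0^R(k-\lambda f)(a+t)\,dt$$
*does.*

*Proof.* Let $G=\bar Ff$ and $\nu(ds)=\kappa\,dF(s)+\bar F(s)k(s)\,ds$. The two identities read
$$G(a)=\int_{(a,\infty)}e^{-\lambda(s-a)}\nu(ds)\qquad\text{and}\qquad G(a)=\nu\big((a,\infty)\big)-\lambda\int_a^\omega G(s)\,ds.$$
The first implies the second by Fubini's theorem. The difference $\Delta$ of two solutions of the second is integrable and satisfies $\Delta(a)=-\lambda\int_a^\omega\Delta$. It is thus a multiple of $e^{\lambda a}$ that tends to zero as $a\uparrow\omega$, so it vanishes. ∎

**Lemma 5.** *The functions $u$, $U$, $I$ and $H$ have right derivatives in each age. For each $\omega'<\omega$, they are Lipschitz in $a_j\in[0,\omega']$, with a constant that does not depend on the values of the other ages.*

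*Proof.* Suppose first that $j$ is oldest, so that $x=(a,w)$ with $a=a_j$. By Lemma 4 and the definitions, each $f\in\{u,I,H\}$ satisfies
$$\bar F(a)f(a,w)=\kappa\bar F(a)+\int_a^\omega\bar F(s)\,k(s)\,ds,$$
where $\kappa$ and $k$ are bounded in terms of $|x|$ alone. For $u$, the bounds do not depend on $|x|$ either. This gives the Lipschitz bounds. In particular, $u$ and $U$ are continuous in $a$, so each $k$ is continuous and the right derivatives exist.

If $j$ is not oldest, then (3) expresses $u(x)$ as a term that does not involve $a_j$, plus an average of $U(w)$ and the values $U(x_t^+)$. The weights do not involve $a_j$. Induct on the number of jobs older than $j$, and downward on the number of other jobs of age zero; $U$ vanishes once the latter reaches $k_0$. Averaging and taking positive parts preserve the Lipschitz constant. They also preserve right differentiability, by dominated convergence. The claims for $I$ and $H$ follow from their definitions and $m(a)\le m$.

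Finally, the formulas agree when two ages are equal, so the Lipschitz bounds extend across changes in the order of the jobs. ∎

## B Proofs from Section 5

**Proof of Proposition 2.** Let $Z$ be the stationary workload, that is, the total remaining service requirement. Let $\mu_{\rm in}$ and $\mu_{\rm out}$ be its law restricted to the admitting and to the rejecting states. Let $p$ be the mass of $\mu_{\rm in}$. Since Poisson arrivals see time averages, $T=W+S$, where $W$ has law $\mu_{\rm in}/p$ and $S$ is independent of $W$.

Define $\ell(s)=(\mathbb ET-s)\mathbf 1\{s>0\}$. Our goal is to show that $\mathbb E\,\ell(T-t)\ge0$ for all $t\ge0$. For real $y$, let
$$\Lambda_{\rm in}(y)=\int\ell(s-y)\,\mu_{\rm in}(ds),\qquad \Lambda_{\rm out}(y)=\int\ell(s-y)\,\mu_{\rm out}(ds).$$

**Comparing admitted and rejected agents.** We claim that for $y\ge0$,
$$\Lambda_{\rm in}(y)<0\quad\Longrightarrow\quad\Lambda_{\rm out}(y)\le0. \tag{15}$$
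Write $X\le_{\rm hr}X'$ if $\mathbb P(X>t')\,\mathbb P(X'>t)\le\mathbb P(X>t)\,\mathbb P(X'>t')$ for all $t\le t'$. This is the hazard rate order. It is transitive, and it implies $\mathbb E[X-y\mid X>y]\le\mathbb E[X'-y\mid X'>y]$ whenever $\mathbb P(X>y)>0$. We use two published facts.

- A sum of independent IFR variables is IFR (Barlow et al., 1963).
- If $X\le_{\rm hr}X'$, and $\Sigma$ is IFR and independent of both, then $X+\Sigma\le_{\rm hr}X'+\Sigma$ (Shaked and Shanthikumar, 2007, Lemma 1.B.3).

Given $n\ge1$ jobs and service age $a$, the workload is distributed as $R_a+\Sigma_{n-1}$, where $\Sigma_i$ is a sum of $i$ independent copies of $S$. We have $0\le_{\rm hr}R_a\le_{\rm hr}R_{a'}$ for $a\ge a'$. Hence, for $a\ge a'$ and any $a''$,
$$R_a+\Sigma_{n-1}\ \le_{\rm hr}\ R_{a'}+\Sigma_{n-1}\ \le_{\rm hr}\ \Sigma_n\ \le_{\rm hr}\ R_{a''}+\Sigma_n .$$
So the workload at every rejecting state dominates the workload at every admitting state.

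If $\Lambda_{\rm in}(y)<0$, then $\mathbb E[Z-y\mid Z>y]>\mathbb ET$ at some admitting state. The same then holds at all rejecting states, which proves (15).

**The balance equation.** We use a level-crossing argument (Brill and Posner, 1977). Fix $y\ge0$, and follow the quantity $\int_0^Z\ell(s-y)\,ds$ over a cycle. It starts and ends at zero. Between admissions, it changes at rate $-\ell(Z-y)$; this is also true when $Z=0$. At an admission, it jumps by $\int_0^S\ell(Z+r-y)\,dr$. All terms are integrable, since $\mathbb ES^2<\infty$. Taking expectations gives
$$\Lambda_{\rm in}(y)+\Lambda_{\rm out}(y)=\lambda\int_0^\infty\bar F(r)\,\Lambda_{\rm in}(y-r)\,dr.$$

For $r>y$, we have $\Lambda_{\rm in}(y-r)=p\,(m-(r-y))$, because $\mathbb ET=\mathbb EW+m$. Furthermore,
$$\int_y^\infty\bar F(r)\big(m-(r-y)\big)dr=\int_y^\infty\bar F(r)\big(m-m(r)\big)dr\ge0,$$
where the integrands are zero for $r\ge\omega$. Therefore
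$$\Lambda_{\rm in}(y)+\Lambda_{\rm out}(y)\ge\lambda\int_0^y\bar F(r)\,\Lambda_{\rm in}(y-r)\,dr. \tag{16}$$

Let $\delta(y)=\max\{-\Lambda_{\rm in}(y),0\}$, which is at most $\mathbb EW$ for $y\ge0$. By (15) and (16),
$$\delta(y)\le\lambda\int_0^y\delta(s)\,ds\qquad\text{for all }y\ge0.$$
Gronwall's inequality gives $\delta=0$. That is, $\mathbb E\,\ell(W-y)\ge0$ for all $y\ge0$.

**Adding the agent's own service.** Condition on $S$. The event $\{S\le t\}$ contributes a nonnegative amount to $\mathbb E\,\ell(W+S-t)$, by the preceding step with $y=t-S$. The event $\{S>t\}$, if it has positive probability, contributes
$$\bar F(t)\big(\mathbb ET-\mathbb EW-m(t)\big)=\bar F(t)\big(m-m(t)\big)\ge0.$$
This proves the inequality in the proposition.

An invited agent observes only elapsed time, so each deviation is a mixture of plans to leave at a fixed time $t\ge0$. Such a plan forgoes $\mathbb E[(V-(T-t))\mathbf 1\{T>t\}]$, which is nonnegative if $V\ge\mathbb ET=L_q/\theta_q$. The converse is (1). ∎

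**Proof of Proposition 3.** We first translate the failure of IFR into a numerical inequality, and then choose the parameters.

**A consequence of failing IFR.** Let $J(a)=\int_0^a\bar F(s)\,ds$, which maps $[0,\omega)$ increasingly onto $[0,m)$. Let $\Phi=F\circ J^{-1}$, the inverse of the total-time-on-test transform of Barlow and Campo (1975).

If $\Phi$ were convex, then $F=\Phi\circ J$ would have the nondecreasing hazard rate $\Phi'\circ J$ on $[0,\omega)$, and so would be IFR. Hence $\Phi$ lies strictly above one of its chords at some point. This chord has positive slope, say $1/z$, because $\Phi$ is nondecreasing.

Let $\varphi(a)=J(a)-zF(a)$ for $a\in[0,\infty]$, and let $M=\sup\varphi$. We have found $a_1<a_2<a_3$ with $\varphi(a_2)<\varphi(a_1)=\varphi(a_3)$. The supremum $M$ is approached on at least one side of $a_2$. Moving $a_1$ or $a_3$ to a finite near-maximizer on that side, we obtain
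$$\varphi(a_1)-\varphi(a_2)+\varphi(a_3)>M.$$
With $B=(a_1,a_2]\cup(a_3,\infty)$, this inequality says that there is a $\gamma>0$ with
$$\int_B\bar F(s)\,ds+z\,\mathbb P(S\notin B)\ <\ \gamma\ <\ m-M. \tag{17}$$

Set $V=m+\lambda zm+\gamma$, where $\lambda$ will be large. Consider an FCFS design that never removes the job in service. Let $\iota$ be its idle time per completion, and let $Q$ be the total time that agents spend waiting outside service, per completion. Then $\theta=1/(m+\iota)$ and $L=\theta(m+Q)$. So
$$V\theta-L-\lambda z=\frac{\gamma-Q-\lambda z\iota}{m+\iota}. \tag{18}$$

Let $e$ be the fraction of completions that leave the system empty. Each of these is followed by an arrival to an empty system, and such arrivals occur at rate $\lambda\theta\iota$. Hence $\lambda\iota\ge e$, with equality if every such arrival is admitted.

**Designs without removal.** For a given service, let $A\in[0,\infty]$ be the age at which another agent would first be waiting if this service never ended. The design does not see the requirement $S$ in advance, so $A$ is independent of $S$.

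Given $A$, the expected waiting incurred during this service is at least $m-J(A)$, since nobody is removed. The service leaves the system empty with probability $F(A)$. Summing over the services in a cycle gives
$$Q+\lambda z\iota\ \ge\ Q+ze\ \ge\ \inf_a\big(m-\varphi(a)\big)=m-M.$$
By (17) and (18), every FCFS design without removal has $V\theta-L<\lambda z$.

**A design with removal.** Serve FCFS, and admit every arrival to an empty system. Admit a second agent exactly when the age of the job in service lies in $B$, and never admit a third. If the job in service reaches age $a_2$ without completing, remove the waiting agent.

For this design, $Q\le\int_B\bar F(s)\,ds$ and $\lambda\iota=e$. A service with $S\in B$ leaves the system empty only if nobody has arrived since its age entered the current interval of $B$. By dominated convergence, $e\to\mathbb P(S\notin B)$ as $\lambda\to\infty$. So (17) and (18) give $V\theta-L>\lambda z$ for large $\lambda$. Fix such a $\lambda$.

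**Restoring obedience.** Let this design send no messages beyond invitations and removals, and let $T$ be the time until an invited agent is served or removed. If he plans to leave at time $t\in[0,\infty]$, his payoff is
$$\psi(t)=V\,\mathbb P(\text{served by time }t)-\mathbb E[T\wedge t].$$
This function is upper semicontinuous, so it has a maximizer $t^*$.

Modify the design by removing any agent still present at time $t^*$ after his arrival. Replace him with a simulated job, and idle whenever that job would be served. The admission rate is unchanged, and so is each agent's experience up to time $t^*$. The modified design is therefore obedient. Each invited agent receives $\psi(t^*)\ge\psi(\infty)$, so its objective value exceeds $\lambda z$. ∎

**Proof of Theorem 1.** Clearly (ii) implies (iii), and Proposition 3 shows that (iii) implies (i). We assume (i) and prove (ii).

**Behavior along the path of cutoffs.** Attach to the $k$-th service of a cycle a requirement $S_k$ and an independent Poisson process, which records the ages at which agents arrive during that service. This couples the cycles of all cutoff designs.

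For fixed $K$, a cycle ends at the latest after $K+1$ consecutive services with no arrivals, and this time has finite mean. Almost surely, no arrival occurs at a given age $a^*$. Dominated convergence shows that $\theta_q$ and $L_q$ are continuous along the path of finite cutoffs.

If $\lambda m<1$, then as $K\to\infty$ the cycles eventually coincide with the cycle of the uncontrolled queue, and they are dominated by it. Since $\mathbb ES^2<\infty$, we get $(\theta_q,L_q)\to(\lambda,L_\infty)$.

If $\lambda m\ge1$, the expected cycle length tends to infinity, by Fatou's lemma. On the other hand, fix $N$. From the start of any service with at most $N$ jobs present, the system empties within $N$ services with probability at least $(\mathbb Ee^{-\lambda S})^N$. So the expected time per cycle spent with at most $N$ jobs is bounded uniformly in $q$. Since $N$ is arbitrary, $L_q\to\infty$.

**Every obedient design is dominated by a cutoff.** Let $(\theta,L)$ be the performance of an obedient design. We find a cutoff $q$ with
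$$\theta_q\ge\theta\qquad\text{and}\qquad V\theta_q-L_q\ge V\theta-L.$$

- Suppose $\theta\le\theta_q$ for $q=(1,\omega)$. Proposition 1 gives $L\ge m\theta$ and $L_q=m\theta_q$. Hence $V\theta-L\le(V-m)\theta\le V\theta_q-L_q$.
- Suppose $\theta=\theta_q$ for some finite cutoff $q$. Proposition 1 gives $L_q\le L$.
- Otherwise, continuity implies that $\theta>\theta_q$ for every finite $q$. Proposition 1 then gives $L\ge L_q$ for every finite $q$. This forces $\lambda m<1$, $\theta=\lambda$ and $L\ge L_\infty$, so $q=\infty$ works.

**Existence.** By (1), the dominating cutoff lies in the set $\{q:V\theta_q\ge L_q\}$. This set contains $(1,\omega)$. It is compact, by the continuity and the limits established above, together with $\theta_q\le\lambda$. The designer's objective therefore attains its maximum on this set. The maximizing cutoff is obedient by Proposition 2, and it is at least as good as every obedient design. ∎
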